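# Time Glasses without Permutation Symmetry: Exact Gap and Critical Interaction Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** A time glass is a driven dissipative phase with long-range order and a chaotic order parameter. Haga proposed, on the basis of permutation-symmetric models, that its Liouvillian gap $\Delta$ tends to the mixing rate $g$ of the classical dynamics. We determine the gap rigorously, on the full $4^N$-dimensional operator space, for a class of qubit lattices without permutation symmetry. The drive combines short-range quantum evolution, weak readout, and feedback through power-law couplings of exponent $\alpha$. We prove that $\Delta\to\min\{g,\Gamma-h_{\rm top}\}$, where $\Gamma$ is the rate at which the couplings smooth spatial variations and $h_{\rm top}$ is the topological entropy of the collective motion. Both terms of the minimum occur, so the proposed relation holds in one regime and fails in another. Such time glasses exist for every $\alpha$ below the lattice dimension $d$. For $\alpha>d$, we prove that no two-body Lindblad dynamics gives the order parameter a positive Lyapunov exponent from product initial states.

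## I. Introduction

Many interacting units can synchronize without their common motion being periodic. Haga [1] named the corresponding phase of a driven open quantum system a *time glass*: an internal symmetry is broken, and the order parameter moves chaotically. The central claim of Ref. [1] is that the phase is gapped, with

$$\lim_{N\to\infty}\Delta=g. \tag{1}$$

Equation (1) was supported by a heuristic exchange of limits and by diagonalization in the permutation-symmetric sector of fully connected models. Whether the phase survives without permutation symmetry was identified there as the main open problem.

Several earlier results bear on this problem. Mean-field equations are rigorously justified at fixed times for fully connected open systems [2], but this does not control the spectrum. Quantum spectra have been related to Ruelle–Pollicott resonances [3] for dissipative or noisy maps with few degrees of freedom [4–6]. For deterministic coupled maps, linear stability of the synchronized state singles out the exponent $\alpha=d$ [7], and Ref. [8] argued that short-range couplings cannot sustain synchronized chaos. Weak measurement with feedback is a known way to generate nonlinear collective spin dynamics [9,10].

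In this work, we compute the limiting gap of a spatially extended time glass with finite-dimensional sites. Short-range interactions of arbitrary strength are allowed, and no symmetry sector is discarded. The answer contains a second rate, absent from Eq. (1), which can control the gap. We also show that exponential sensitivity of the order parameter is impossible for summable interactions.

This paper is organized as follows. Section II summarizes the results. Section III defines the models and states the theorems. Section IV treats the emergent classical dynamics, Sec. V the gap, and Sec. VI the autocorrelation. Section VII concerns summable interactions. Sections VIII and IX discuss limitations and conclude. Technical proofs are given in the Appendices.

## II. Overview

### A. General setup

We consider $N=L^d$ qubits on $\mathbb Z_L^d$. One period of the drive is a quantum channel $\mathcal U$, the Floquet map. Its $4^N$ eigenvalues, counted with multiplicity, are ordered as $1=\lambda_0\ge|\lambda_1|\ge\cdots$. The gap is $\Delta=-\log|\lambda_1|$. The order parameter and its steady-state autocorrelation are

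$$\hat M=\frac1N\sum_i\hat\sigma_i^x,\qquad C_M(t)=\mathrm{Tr}[\hat M\,\mathcal U^t(\hat M\hat\rho_{\rm ss})].$$

Reference [1] gives two definitions of a time glass. The correlation-based one requires $C_M^\infty(t)=\lim_NC_M(t)$ to be positive at $t=0$ and to vanish as $t\to\infty$. The trajectory-based one requires $\lim_N\langle\hat M(t)\rangle$ to be chaotic for uniform product initial states.

Our collective motion is a real-analytic circle map $f$ with $f'>1$ and degree $s$. Its topological entropy is $h_{\rm top}=\log s$. Define the transfer operators

$$\mathcal T_n\psi(\theta)=\sum_{f(y)=\theta}f'(y)^{n-1}\psi(y). \tag{2}$$

The Ruelle–Pollicott resonances are the nonzero eigenvalues of $\mathcal T_0$ on analytic functions. The eigenvalue $1$ is simple, and its eigenfunction is the density of an invariant measure $\mu_f$. The other resonances have largest modulus $e^{-g}<1$, which defines the mixing rate $g\in(0,\infty]$ [3].

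### B. Spectral features

Let $\omega=e^{-\Gamma}$ be the largest modulus of a Fourier coefficient of the coupling kernel at nonzero wave number. Our central result is

$$\boxed{\ \lim_{N\to\infty}\Delta=\min\{g,\ \Gamma-h_{\rm top}\}.\ } \tag{3}$$

The second rate has a simple origin. In $t$ periods, a small spatial modulation of the phase is multiplied by $\omega^t(f^t)'(\theta)$, and the average of $(f^t)'$ over the circle is $s^t$. The main task is to show that this rate and $g$ control the spectrum of the finite quantum system.

### C. Interaction range

For small $\alpha$, Eq. (3) is realized with a single application of the power-law couplings per period. For every $\alpha<d$, it is realized with a fixed finite number of applications. For $\alpha>d$, no number of applications produces exponential sensitivity. This last statement also covers the kicked spin chain of Ref. [1].

## III. Models

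### A. Floquet map

One period consists of three steps.

*Readout.* Each qubit is measured weakly, with the positive operator-valued measure

$$\hat E(d\varphi)=\bigotimes_j(1+\hat A_j)\frac{d\varphi_j}{2\pi},\qquad \hat A_j=\kappa(\cos\varphi_j\,\hat\sigma_j^x+\sin\varphi_j\,\hat\sigma_j^y). \tag{4}$$

The signal $u_j=2e^{i\varphi_j}/(\kappa m_0)$ has mean $\langle\hat\sigma_j^x+i\hat\sigma_j^y\rangle/m_0$. Here $m_0>0$ is a fixed scale.

*Feedback.* Site $i$ receives the field $h_i=\sum_jW_{ij}u_j$ and is reset to a state $\hat\rho(h_i)$. The rule $z\mapsto\hat\rho(z)$ is Lipschitz and satisfies $\hat\rho(-z)=\hat\sigma^z\hat\rho(z)\hat\sigma^z$.

*Short-range evolution.* We apply a translation-invariant, $\mathbb Z_2$-symmetric, finite-depth circuit $\mathcal V$ of local channels. Its gates do not depend on $L$, and its light-cone radius is $R$.

With $\hat\varrho(h)=\mathcal V\big(\bigotimes_i\hat\rho(h_i)\big)$, the Floquet map is

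$$\mathcal U(\hat\rho)=\int\mathrm{Tr}[\hat E(d\varphi)\hat\rho]\;\hat\varrho(Wu). \tag{5}$$

We fix $0<\kappa\le\kappa_0(d,R)\le1/2$, with $\kappa_0$ determined in Appendix B. The model has no parameter that is tuned with $N$ beyond the normalization of $W$.

### B. Couplings

The matrix $W$ is symmetric, nonnegative and translation invariant, with unit row sums. Let $w_L$ be the step function on the unit torus $\mathbb T^d$ that equals $NW_{j0}$ on the cell centered at $j/L$. We assume that $w_L\to w$ in $L^2$, and set

$$\tau=\|w-1\|_{L^1},\qquad \omega=\max_{k\ne0}|\hat w(k)|\le\tau. \tag{6}$$

The main example is $W=(W^{(\alpha)})^n$. Here $W^{(\alpha)}_{ij}\propto|i-j|^{-\alpha}$ for $i\ne j$ is the Kac-normalized power law, and the signals are relayed through it $n$ times per period.

### C. Assumptions and theorems

Let $\Psi_j(h)$ be the mean of $u_j$ in the state $\hat\varrho(h)$. Its value on the uniform field $h\equiv z$ defines the mean-field map $F(z)$. Write $\mathbb D=\{|y|\le3/4\}$.

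- **(A1) Attractor.** For $|z|\ge1/4$, the state $\hat\rho(z)$ is a real-analytic function of $\theta=\arg z$ alone, and $F(z)\notin\mathbb D$. The map $f(\theta)=\arg F(z)$ has $f'>1$ and degree $s$.
- **(A2) Repeller.** There are $s$ maps $\iota_a:\mathbb D\to\mathbb D$ with Lipschitz constant at most $1/A<1$, such that every $z\in F^{-1}(\mathbb D)$ equals $\iota_a(F(z))$ for some $a$. The rule $\hat\rho(\cdot)$ is $C^2$ near $F^{-1}(\mathbb D)$.
- **(A3) Synchronization.** We have $|\Psi_j(h)-\Psi_j(\tilde h)|\le\ell\|h-\tilde h\|_\infty$ with $\ell\tau<1/4$.

Evaluating $f'$ on $|z|=1/4$ gives $f'\le\ell/3$. Hence $s\omega\le\tau\max f'<1/12$. Put

$$\lambda_*=\max\{e^{-g},s\omega\},\qquad \lambda_{\rm esc}=C_1sA^{-3/2},$$

where $C_1$, found in Appendix A, depends only on $d,R,\kappa,m_0$.

**Theorem 1.** Assume (A1)–(A3) and $\lambda_{\rm esc}<1$.

1. We have $\limsup_N|\lambda_1|\le\max\{\lambda_*,\lambda_{\rm esc}\}<1$. In particular, the steady state is unique for large $N$.
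2. If $\lambda_{\rm esc}<\lambda_*$, then $|\lambda_1|\to\lambda_*$, which is Eq. (3).
3. The system is a time glass in both senses. With $m(\theta)=m_0\,\mathrm{Re}\,F(e^{i\theta})$,
$$C_M^\infty(t)=\int m(\theta)\,m(f^t\theta)\,d\mu_f(\theta).$$

To realize the assumptions, prepare every qubit in the pure lower-hemisphere state with transverse polarization $v\in\mathbb C$. Let $\chi(v)$ be the transverse polarization after $\mathcal V$. Call $\mathcal V$ *responsive* if $D\chi(0)$ is invertible. For example, the nearest-neighbor kick $e^{-iJ\sum_i\hat\sigma_i^x\hat\sigma_{i+1}^x}$, followed by precession and finite amplitude damping, is responsive whenever $\cos2J\ne0$.

**Corollary 2.** Let $\mathcal V$ be responsive. Let $f$ be any analytic expanding circle map with $f(\theta+\pi)=f(\theta)+s\pi$ and $s$ odd. Take $W=(W^{(\alpha)})^n$, where either

- $n=1$ and $\alpha>0$ is sufficiently small, or
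- $\alpha\in(0,d)$ is arbitrary and $n$ is sufficiently large.

Then there are $m_0$ and a feedback rule for which all of Theorem 1 applies with the circle map $f$. The hypotheses persist, with the rule unchanged, under small symmetric translation-invariant perturbations of the gates of $\mathcal V$.

The proof is in Appendix C. An explicit family is

$$e^{if(\theta)}=z\,\frac{z^2+q}{1+qz^2},\qquad z=e^{i\theta},\quad 0<q\le\tfrac12 .$$

Here $\mu_f$ is uniform, and the resonances are the powers of $q$ [11]. The $t$th iterate is holomorphic in the unit disk and has derivative $q^t$ at the origin. The conditions on $\alpha$ and $n$ are uniform in $q$, and we obtain

$$C_M^\infty(t)=\frac{m_0^2}{2}\,q^t,\qquad \lim_{N\to\infty}\Delta=-\log\max\{q,3\omega\}. \tag{7}$$

Thus the gap equals the decay rate of the autocorrelation for $q\ge3\omega$. It is strictly smaller for $q<3\omega$, although the collective motion is ergodic and exponentially mixing.

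**Theorem 3.** Let $\alpha>d$, and let $\mathcal U$ be one of the following.

- (a) The Floquet map of a periodic Lindbladian with arbitrary on-site terms and two-site Lindblad terms obeying $\|\mathcal L_{ij}(t)\|_\diamond\le J|i-j|^{-\alpha}$. A kick is counted as a Hamiltonian stage of unit duration.
- (b) The map (5) with $W=(W^{(\alpha)})^n$, for any $n$ and any Lipschitz rule.

For every $\epsilon>0$ there is $C_\epsilon$, independent of $N$ and $t$, such that all qubit states $\hat\rho,\hat\rho'$ satisfy

$$\big|\mathrm{Tr}[\hat M\,\mathcal U^t(\hat\rho^{\otimes N}-\hat\rho'^{\otimes N})]\big|\le C_\epsilon e^{\epsilon t}\|\hat\rho-\hat\rho'\|_1. \tag{8}$$

## IV. Classical dynamics

Below, $C$ and $c$ are positive constants independent of $N$ and $t$, and $\Xi_N$ is any quantity bounded by $\exp(C\log^2N)$. In Secs. IV–VI, $N$ is large and $t\le2\log^3N$ unless stated otherwise. An error is *negligible* if it is at most $\Xi_Ne^{-N^{1/4}}$. Such an error is smaller than $r^t$ for every fixed $r>0$.

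### A. Field process

Reading out $\hat\varrho(h)$ produces a new field $h'=Wu$. This defines a Markov chain with transition operator $P$. The *symbol* $\phi_O(h)=\mathrm{Tr}[\hat O\hat\varrho(h)]$ of an operator satisfies

$$\mathcal U^\dagger\hat O=\int\hat E(d\varphi)\,\phi_O(Wu),\qquad \phi_{\mathcal U^\dagger O}=P\phi_O. \tag{9}$$

We view $u$ as a step function and identify $Wu$ with its multilinear interpolation $w_L*u$. Fields of this form are called *attainable*. A bar denotes the spatial mean.

### B. Synchronization

Given $h$, the noise $\xi=u-\Psi(h)$ is bounded. Its restrictions to sets at distance greater than $2R$ are independent. We split the lattice into boundedly many classes of independent sites and apply Hoeffding's inequality to each. This gives

$$\mathrm{Prob}\Big(\Big|\sum_jv_j\xi_j\Big|>\epsilon\Big)\le C\exp\Big(-c\epsilon^2\Big/\sum_j|v_j|^2\Big). \tag{10}$$

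Call a step *regular* if $\|W\xi\|_\infty\le\epsilon_N:=N^{-1/3}$. Since $\sum_jW_{ij}^2\le C/N$, a step is irregular with probability at most $e^{-N^{1/4}}$. In a regular step, (A3) gives

$$\|h'-\bar h'\|_\infty\le\tfrac12\|h-\bar h\|_\infty+2\epsilon_N. \tag{11}$$

Let $\mathcal G$ be the set of attainable fields with $|\bar h|\ge1/2$ and $\|h-\bar h\|_\infty\le5\epsilon_N$.

**Lemma 4.** Regular steps preserve $\mathcal G$. From any attainable field, the first entrance time $t_{\mathcal G}$ into $\mathcal G$ satisfies $\mathrm{Prob}(t_{\mathcal G}\ge t)\le N^C\lambda_{\rm esc}^t$.

The proof is in Appendix A.

### C. Reduction to a random analytic map

We measure spatial regularity with the modulus of continuity

$$\varpi(\delta)^2=\delta+\sup_L\sup_{|x|\le\delta}\|w_L(\cdot+x)-w_L\|_{L^1},$$

which tends to zero with $\delta$. Let $X$ be the Banach algebra of complex functions on $\mathbb T^d$ with norm

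$$\|v\|=\|v\|_\infty+\sup_{x\ne y}\frac{|v(x)-v(y)|}{\varpi(|x-y|)}.$$

The convolution of a bounded function with $w_L$ or $w$ has modulus of continuity $C\varpi^2$. Uniformly bounded families with this modulus are relatively compact in $X$. Within such a family, smallness in the supremum norm implies smallness in $X$.

Write the phase of the field as $\arg h=\Theta=\theta+\eta$, where $\theta=\bar\Theta$ is defined modulo $2\pi$ and $\bar\eta=0$. On $\mathcal G$ we have $\|\eta\|=o(1)$. By (A1), the state $\hat\varrho(h)$ depends only on $\Theta$ whenever $|h|\ge1/4$ everywhere.

The limiting phase map is $G(\Theta)=\arg[w*F(e^{i\Theta})]$. For small $b$, it extends holomorphically to $\mathcal D=\{|\mathrm{Im}\,\theta|<b,\ \|\eta\|<b\}$, where

$$G(\theta+\eta)=f(\theta)+f'(\theta)\,w*\eta+O(\|\eta\|^2). \tag{12}$$

**Lemma 5.** There are a random variable $\zeta$, independent of $\Theta$, events $\Omega_N$ of probability at least $1-e^{-N^{1/4}}$, and holomorphic maps $G_\zeta$ on $\mathcal D$, such that

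$$\sup_{\zeta\in\Omega_N}\sup_{\mathcal D}\|G_\zeta-G\|\to0.$$

For real $\Theta\in\mathcal D$, the next field can be sampled as a function of $(\zeta,\Theta)$. On $\Omega_N$, it has modulus at least $1/2$ and phase $G_\zeta(\Theta)$.

The proof is in Appendix B. The lemma replaces the correlated, state-dependent Born statistics by independent draws of a holomorphic map.

## V. Spectral gap

### A. Function spaces

Define the operators

$$K\phi=\phi\circ G,\qquad Q_N\phi=\mathbb E[\phi\circ G_\zeta\mid\Omega_N].$$

We study them on spaces that are weak in the expanding variable $\theta$ and holomorphic in the contracting variable $\eta$. This follows the idea of Refs. [12,13] for finite-dimensional hyperbolic maps. For $0<a\le a_0\ll b$, let

$$D_a=\{\eta\in X:\ \bar\eta=0,\ \|\mathrm{Re}\,\eta\|<a_0,\ \|\mathrm{Im}\,\eta\|<a\}.$$

Let $\mathcal B_a$ consist of the formal series $\phi=\sum_{k\in\mathbb Z}\phi_k(\eta)e^{ik\theta}$ with holomorphic coefficients and finite norm

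$$\|\phi\|_a=\sum_ke^{-a|k|}\sup_{D_a}|\phi_k|.$$

The operators act term by term. For functions that are smooth at real arguments, this agrees with composition.

**Lemma 6.** There are $a_0>0$ and $\gamma\in(1,2]$ with the following properties.

- (a) $Q_N$ and $K$ map $\mathcal B_a$ to $\mathcal B_{a'}$ with norm at most $C/a$, whenever $a,a'\le a_0$ and $\gamma^{-1}\le a'/a\le\gamma$.
- (b) On $\mathcal B=\mathcal B_{a_0}$, the operator $K$ is compact and $\|Q_N-K\|\to0$.

*Proof.* Choose $\gamma\in(1,2]$ with $\gamma^3<\min f'$, and write $G_\zeta(\theta+\eta)=\theta'+\eta'$. Consider $|\mathrm{Im}\,\theta|\le a_0$ and $\eta\in D_{a_0}$. By Eq. (12) and Cauchy's estimate, $DG_\zeta$ differs by $O(a_0)+o(1)$ in norm from

$$(\delta\theta,\delta\eta)\mapsto f'(\mathrm{Re}\,\theta)\,(\delta\theta,\ w*\delta\eta).$$

The second component of this map has norm below $1/12$, because $w*\delta\eta=(w-1)*\delta\eta$. Since $G_\zeta$ is real at real arguments,

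$$\mathrm{Im}\,G_\zeta(x+iy)=\mathrm{Re}\int_0^1DG_\zeta(x+ivy)\,y\,dv.$$

Take $a_0$ small and then $N$ large. For $\mathrm{Im}\,\theta=\pm a/\gamma^2$ and $\eta\in D_{a'}$, we find

$$\pm\mathrm{Im}\,\theta'\ge\gamma a,\qquad\|\mathrm{Im}\,\eta'\|\le a/2,\qquad\|\eta'\|\le a_0/2. \tag{13}$$

The last bound also holds for real $\theta$.

To estimate the $l$th Fourier coefficient of $\phi_k(\eta')e^{ik\theta'}$, shift the $\theta$ contour to the side given by the sign of $k$. The coefficient is at most

$$e^{-\gamma a|k|}\,e^{a|l|/\gamma^2}\sup_{D_a}|\phi_k|.$$

Summing over $l$ with weight $e^{-a'|l|}$ costs $C/a$. This proves (a), with a spare factor $e^{-(\gamma-1)a|k|}$.

For $a=a_0$, replacing $G_\zeta$ by $G$ changes the $k$th term by $o(1)(1+|k|)$ times the same bound, by Cauchy's estimate. The spare factor absorbs $1+|k|$, so $\|Q_N-K\|\to0$.

The spare factor also shows that $K$ is the norm limit of its truncations in $k$. Under $G$, the variable $\eta'$ ranges over a relatively compact set at positive distance from $\partial D_{a_0}$. Each truncation is therefore compact, by the Arzelà–Ascoli theorem. ∎

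### B. Spectrum of the limiting operator

**Lemma 7.** The spectral radius of $K$ on $\mathcal B$ modulo constants is $\lambda_*$.

*Proof.* The preceding estimates also make $\mathcal K_n\psi=(f')^n\,\psi\circ f$ compact on the series independent of $\eta$. Its adjoint is $\mathcal T_n$, acting on analytic functions. By the analogue of Lemma 6(a), every analytic eigenfunction of $\mathcal T_n$ with nonzero eigenvalue belongs to this dual space. Equation (2) bounds the spectral radius of $\mathcal K_n$ by $s(\max f')^{n-1}$ for $n\ge1$.

Let $\phi$ be an eigenvector of $K$ modulo constants, with eigenvalue $\lambda\ne0$. If $\phi(\cdot,0)$ is nonconstant, it is an eigenvector of $\mathcal K_0$ modulo constants. Then $|\lambda|\le e^{-g}$.

Otherwise, subtract a constant so that $\phi(\cdot,0)=0$. Let $\psi$ be the lowest nonzero Taylor term of $\phi$ in $\eta$, of degree $n\ge1$. By Eq. (12),

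$$\lambda\psi(\theta,\eta)=f'(\theta)^n\,\psi(f(\theta),w*\eta).$$

Our norm is a weighted $\ell^1$ norm of Fourier coefficients, so iteration gives $|\lambda|^t\le\|\mathcal K_n^t\|\,\|(w*)^t\|^n$. Convolution with $w$ is compact on the mean-zero part of $X$, with spectral radius $\omega$. Hence

$$|\lambda|\le s\omega\,(\omega\max f')^{n-1}\le s\omega.$$

Both bounds are attained. A mean-zero eigenfunction $\psi$ of $\mathcal T_0$ gives the eigenfunctional $\phi\mapsto\int\psi(\theta)\phi(\theta,0)\,d\theta$, with the same eigenvalue. For a nonzero wave vector $k$, consider the functional

$$\phi\mapsto\int D_\eta\phi(\theta,0)[e^{2\pi ik\cdot x}]\,d\theta .$$

It has eigenvalue $s\,\hat w(k)$, because $\mathcal T_11=s$. Both functionals annihilate constants. ∎

Fix $r\in(\lambda_{\rm esc},1)$ that is not the modulus of an eigenvalue of $K$. We apply perturbation theory for isolated eigenvalues [14]. Outside the circle $|z|=r$, the spectrum of $Q_N$ consists of the simple eigenvalue $1$ and a fixed number of further eigenvalues, which converge to those of $K$.

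Let $p_N$ be the monic polynomial with these further eigenvalues as roots, counted with multiplicity. Let $\Pi_N$ be their spectral projection, and let $\mu_N(\cdot)\,1$ be the projection for the eigenvalue $1$. Then $\Pi_N$ converges in norm to the corresponding projection $\Pi$ of $K$, and $\mu_N(\phi)\to\int\phi(\theta,0)\,d\mu_f$. Moreover,

$$\|Q_N^t\phi-\mu_N(\phi)-Q_N^t\Pi_N\phi\|_{a_0}\le Cr^t\|\phi\|_{a_0},\qquad p_N(Q_N)\Pi_N=0. \tag{14}$$

### C. Return to the Floquet map

Call a function $\phi$ of the field *admissible* if $|\phi|\le C$ and the following holds. On fields with $|h|\ge1/4$ and $\|\eta\|<a_0$, it is a smooth function of $\Theta$ with $\|\phi\|_{1/N}\le CN$.

Symbols of operators with $\|\hat O\|\le1$ are admissible. Indeed, the continuation of the feedback rule satisfies $\|\hat\rho(e^{i\Theta_i})\|_1\le1+C|\mathrm{Im}\,\Theta_i|$. Thus $|\phi_O|\le(1+C/N)^N$ for real $\theta$ and $\eta\in D_{1/N}$.

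**Proposition 8.** For each admissible $\phi$ there is a constant $c_\phi$ such that every attainable $h$ satisfies

$$|P^tp_N(P)\phi(h)-c_\phi|\le\Xi_Nr^t. \tag{15}$$

*Proof.* First let $h\in\mathcal G$, and define $\mathsf E_h(\psi)=\mathbb E[\psi(\arg h')\,1_{h'\in\mathcal G}]$. Lemmas 4 and 5 and Eq. (13) give

$$P^{t+1}p_N(P)\phi(h)=\mathsf E_h\big(Q_N^tp_N(Q_N)\phi\big)+\text{negligible}.$$

Consider a common shift of all outcomes $\varphi_j$. It shifts $\theta$, and it preserves $\eta$ and the event $h'\in\mathcal G$. By Eq. (4), the outcome density is a trigonometric polynomial of degree at most $N$ in this shift. Hence $\mathsf E_h$ annihilates every Fourier term with $|k|>N$, and

$$|\mathsf E_h(\psi)|\le e\,\|\psi\|_{1/N}.$$

Put $t_0=\lceil\log_\gamma(a_0N)\rceil$. By Lemma 6(a), the operator $Q_N^{t_0}$ maps $\mathcal B_{1/N}$ to $\mathcal B$, and also $\mathcal B$ to $\mathcal B_{1/N}$. Both norms are at most $(CN)^{t_0}=\Xi_N$. We use the first $t_0$ steps to enter $\mathcal B$, apply Eq. (14), and use the last $t_0$ steps to return. This proves Eq. (15) on $\mathcal G$, with

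$$c_\phi=p_N(1)\,\mu_N(Q_N^{t_0}\phi),\qquad|c_\phi|\le\Xi_N.$$

For $t\le2t_0$ the bound is trivial.

For general $h$, stop the chain at $t_{\mathcal G}$. By Lemma 4, the left side of Eq. (15) is at most

$$\sum_{j\le t}N^C\lambda_{\rm esc}^j\,\Xi_Nr^{t-j}+\Xi_NN^C\lambda_{\rm esc}^t\le\Xi_Nr^t.\qquad∎$$

Let $\mathcal N$ denote $\mathcal U^\dagger$ acting on operators modulo the identity, with the quotient operator norm. It is a contraction with spectral radius $|\lambda_1|$. Equations (9) and (15) imply

$$\|\mathcal N^{t+1}p_N(\mathcal N)\|\le\Xi_Nr^t. \tag{16}$$

*Proof of Theorem 1(1).* Take any $r\in(\max\{\lambda_*,\lambda_{\rm esc}\},1)$, so that $p_N=1$. Put $T=\lceil\log^3N\rceil$. Equation (16) gives $|\lambda_1|^{T+1}\le\Xi_Nr^T$, and $\Xi_N^{1/T}\to1$. ∎

*Proof of Theorem 1(2).* Suppose that $|\lambda_1|\le r_1<\lambda_*$ along a subsequence. Choose

$$\max\{r_1,\lambda_{\rm esc}\}<r<r_2<r_3<\lambda_*$$

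so that $K$ has no eigenvalue with modulus in $[r,\lambda_*)$. The roots of $p_N$ then approach the circle $|z|=\lambda_*$.

We first bound the resolvent of $\mathcal N$. Let $y(z)=z^{t+1}p_N(z)$, with $t=\lceil C'\log^2N\rceil$ and $C'$ large. On $|z|=r_2$, Eq. (16) gives $\|y(\mathcal N)\|\le|y(z)|/2$. Also,

$$y(z)-y(\mathcal N)=(z-\mathcal N)S(z),\qquad\|S(z)\|\le Ct,$$

where $S(z)$ is a polynomial in $z$ and $\mathcal N$. Therefore $\|(z-\mathcal N)^{-1}\|\le\Xi_N$ on this circle. The spectrum lies inside it, so Cauchy's formula yields

$$\|\mathcal N^t\|\le\Xi_Nr_2^t\quad\text{for all }t. \tag{17}$$

Next consider the functionals $\mathsf D(\phi)=\phi_k(\eta_0)-\delta_{k0}\phi_0(0)$, with $\eta_0\in D_{a_0}$ real. Their common kernel consists of the constants. Series with finitely many terms are dense in $\mathcal B$. By Lemma 7, we can therefore fix such a series $\phi$ and such a functional with $\mathsf D(\Pi\phi)\ne0$.

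Extend $\phi$ by zero to all other fields, and put $\hat O=\int\hat E(d\varphi)\,\phi(Wu)$. Then $\|\hat O\|\le C$ and $\phi_O=P\phi$. Apply $\mathsf D$ to the operator-valued function $\hat\varrho(e^{i(\theta+\eta)})$. The result is a traceless operator $\hat Y$ with $\|\hat Y\|_1\le2$, and

$$\mathsf D(Q_N^{t+1}\phi)=\mathrm{Tr}[\hat Y\,\mathcal U^{\dagger t}\hat O]+\text{negligible}.$$

Equations (14) and (17) now give $|\mathsf D(Q_N^t\Pi_N\phi)|\le\Xi_Nr_2^t$.

Finally, let $\tilde p$ be the Hermite interpolant of $z^{-T}$ at the roots of $p_N$. Its degree is bounded. Hermite's contour formula on the boundary of $r_3\le|z|\le2$ shows that its coefficients are $O(r_3^{-T})$. Since $\Pi_N=Q_N^T\,\tilde p(Q_N)\,\Pi_N$, we obtain

$$|\mathsf D(\Pi_N\phi)|\le\Xi_N(r_2/r_3)^T\to0.$$

This contradicts $\mathsf D(\Pi_N\phi)\to\mathsf D(\Pi\phi)\ne0$. ∎

## VI. Autocorrelation diagnostics

We now prove Theorem 1(3). By Eq. (5), $\hat\rho_{\rm ss}=\int\pi_N(dh)\,\hat\varrho(h)$, where $\pi_N$ is stationary for $P$. Lemma 4 gives $\pi_N(\mathcal G)\to1$. Apply Proposition 8 with $p_N=1$, $t=T$ and $\phi=e^{ik\theta}$. It shows that the law of $\theta$ under $\pi_N$ converges to $\mu_f$.

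In each state $\hat\varrho(h)$, the variance of $\hat M$ is $O(1/N)$, because correlations have finite range. The Cauchy–Schwarz inequality therefore gives

$$C_M(t)=\int\pi_N(dh)\,\phi_M(h)\,P^t\phi_M(h)+O(N^{-1/2}).$$

On $\mathcal G$ we have $\phi_M=m(\theta)+o(1)$, and a regular step sends $\theta$ to $f(\theta)+o(1)$. This proves the formula for $C_M^\infty(t)$.

The function $m$ is not identically zero, and it has zero mean by the $\mathbb Z_2$ symmetry. Hence $C_M^\infty(0)>0$, and $C_M^\infty(t)$ decays exponentially.

For the trajectory-based definition, start from a uniform product state of transverse polarization $m_0z$. Equation (10) and (A3) give $\langle\hat M(t)\rangle\to m_0\,\mathrm{Re}\,F^t(z)$ at every fixed $t$. For $|z|\ge1/4$, this motion is governed by the expanding map $f$. ∎

## VII. Summable interactions

We prove Theorem 3 using the operator decompositions that define the quantum Wasserstein distance [15]. Standard Lieb–Robinson estimates for all $\alpha>d$ allow exponential growth [16]. We improve on this by iterating a saturation bound. Subexponential growth in this range of exponents is known for classical first-passage percolation [17].

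Let $\mathcal E_S$ replace the qubits in $S$ by the maximally mixed state. A Hermitian operator $Y$ is a *defect at $l$* if $\mathcal E_lY=0$. Fix $0<\beta<\min\{1,\alpha-d\}$.

Call a triple $(t,\Sigma,\Sigma')$, with $t,\Sigma\ge1$, *valid* if the following holds for all $L$ and $j$. Every defect $Y$ at $j$ with $\|Y\|_1\le1$ admits a decomposition $\mathcal U^tY=\sum_lY_l$ into defects at $l$, such that

$$\sum_l\|Y_l\|_1\le\Sigma,\qquad\sum_l|l-j|^\beta\|Y_l\|_1\le\Sigma'.$$

### A. One period

In case (a), remove the two-site terms touching $j$. The remaining evolution factorizes between $j$ and its complement, so it maps defects at $j$ to defects at $j$ without increasing their norm. Insert the removed terms by Duhamel's formula.

Each insertion produces an operator $Z=\mathcal L_{jk}Y$ with $\mathcal E_{\{j,k\}}Z=0$. Hence $Z=(1-\mathcal E_j)Z+\mathcal E_jZ$ is the sum of a defect at $j$ and a defect at $k$. Their total norm is at most $3J|j-k|^{-\alpha}\|Y\|_1$. Iterating, and using that the weight $(1+|x|)^\beta$ is submultiplicative, we obtain

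$$\sum_l(1+|l-j|)^\beta\|Y_l\|_1\le\exp\Big[CJ\sum_{x\ne0}(1+|x|)^\beta|x|^{-\alpha}\Big]<\infty.$$

In case (b), the signed measure $\mathrm{Tr}[\hat E(d\varphi)Y]$ has total variation at most one. It vanishes on integration over $\varphi_j$. In Eq. (5), we may thus subtract the state prepared with $u_j$ replaced by zero.

The difference of the two product states telescopes into defects at the sites $l$, of norm at most $CW_{lj}$. The circuit $\mathcal V$ turns each of them into boundedly many defects of comparable norm within distance $R$. The sum $\sum_lW_{lj}(1+|l-j|)^\beta$ is bounded uniformly in $L$.

In both cases, a valid triple with $t=1$ exists.

### B. Self-improvement

Suppose that $(t,\Sigma,\Sigma')$ is valid. Since $|x|^\beta$ is subadditive, $(pt,\Sigma^p,p\Sigma'\Sigma^{p-1})$ is valid for every integer $p\ge1$. Let $\mathcal U^{pt}Y=\sum_lY_l$ be the corresponding decomposition.

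Let $S$ be the ball about $j$ of radius $\Sigma^{p/(d+\beta)}$. Then

$$\mathcal U^{pt}Y=(1-\mathcal E_S)\,\mathcal U^{pt}Y+\sum_{l\notin S}\mathcal E_SY_l.$$

Because $\|\mathcal U^{pt}Y\|_1\le1$, the first term telescopes into $|S|$ defects, each of norm at most $2$. The second term is controlled by the $\beta$th moment. The new decomposition has total norm at most

$$(C+p\Sigma')\,\Sigma^{pd/(d+\beta)},$$

and its $\beta$th moment is bounded uniformly in $L$.

Let $\Lambda\ge0$ be the infimum of $t^{-1}\log\Sigma$ over valid triples. Sending $p\to\infty$ gives $\Lambda\le\Lambda\,d/(d+\beta)$. Thus $\Lambda=0$. By composition, we can take $\Sigma\le C_\epsilon e^{\epsilon t}$ at every time $t$.

Finally, $\hat\rho^{\otimes N}-\hat\rho'^{\otimes N}$ is a sum of $N$ defects, each of norm $\|\hat\rho-\hat\rho'\|_1$. Every defect satisfies $|\mathrm{Tr}[\hat MY_l]|\le\|Y_l\|_1/N$. This proves Eq. (8). ∎

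## VIII. Discussion

Equation (3) shows what the heuristic argument for Eq. (1) misses. The eigenvalue $s\,\hat w(k)$ of the limiting operator carries a nonzero wave number, so the autocorrelation of the uniform order parameter does not detect it. Its rate involves the topological entropy because the spectrum averages the stretching factor itself. The synchronization criterion of Ref. [7] averages the logarithm of that factor, and involves the Lyapunov exponent.

The Gutzwiller simulations of 20 spins in Ref. [1] suggested a time glass for $\alpha>1$ in one dimension. Theorem 3 applies to the exact quantum dynamics of that chain. It excludes a trajectory-based time glass with exponential sensitivity. It does not exclude the correlation-based definition, and it leaves the case $\alpha=d$ open.

Theorem 1 has two limitations. First, although $\mathcal V$ may entangle the qubits, the reset removes entanglement once per period. We have not treated incomplete resets, or the gap of the particular kicked chain of Ref. [1]. Second, we work well inside the synchronized regime and with rapid escape from the repeller. Unstable invariant sets are known to contribute Liouvillian eigenvalues [18], so slower escape may add a third rate to Eq. (3).

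## IX. Conclusion

We have proved that gapped time glasses exist without permutation symmetry, in the presence of short-range quantum interactions. Their limiting gap is the smaller of the classical mixing rate and the spatial rate $\Gamma-h_{\rm top}$. They can be built from power-law couplings for every $\alpha<d$, whereas for $\alpha>d$ the order parameter depends subexponentially on its product initial state.

## Appendix A: Escape from the repeller

We prove Lemma 4. By Eq. (11), after $t_1=O(\log N)$ regular steps we have $\|h-\bar h\|_\infty\le5\epsilon_N$. Further regular steps preserve this bound and give $\bar h'=F(\bar h)+O(\epsilon_N)$. If $F(\bar h)\notin\mathbb D$, the next field lies in $\mathcal G$. By (A1), this applies to every $h\in\mathcal G$.

It remains to bound the time spent with $z=\bar h\in F^{-1}(\mathbb D)$. There we expand $\Psi$ to second order in $h-\bar h$. The linear term has zero spatial mean, by translation invariance. Thus

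$$\bar h'=F(z)+O(N^{-2/3})+N^{-1/2}Y,\qquad Y=\sqrt N\,\bar\xi, \tag{A.1}$$

where the error term is determined by $h$. By Eq. (10), $Y$ has Gaussian tails.

We also need a density bound. Write $1+\hat A_j=\frac12+\frac12(1+2\hat A_j)$. The readout is then a mixture in which each site, independently with probability $1/2$, returns a uniform phase. Outside an event of probability $e^{-cN}$, there are $n\ge N/4$ such sites.

Their normalized sum $n^{-1/2}\sum e^{i\varphi_j}$ has characteristic function $J_0(|k|/\sqrt n)^n$. The bound $|J_0(x)|\le(1+cx^2)^{-1/4}$ makes this function integrable on $\mathbb R^2$, uniformly for large $n$. Conditional on these sites, $Y$ therefore has a uniformly bounded density.

Put $\delta=N^{-1/2}/A$. For $|x|\le2$, we claim that

$$\mathbb E\big(\delta+|x+N^{-1/2}Y|\big)^{-3/2}\le C\,(N^{-1/2}+|x|)^{-3/2}. \tag{A.2}$$

The exceptional event contributes at most $\delta^{-3/2}e^{-cN}=o(1)$. On its complement, set $x'=\sqrt Nx$. The density bound gives $\mathbb E|x'+Y|^{-9/5}\le C$, which settles $|x'|\le1$.

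For $|x'|>1$, the region $|Y|\le|x'|/2$ is immediate. On the remaining region, use Hölder's inequality with exponents $6/5$ and $6$ and the Gaussian tail. For large $N$, the constant in Eq. (A.2) depends only on $d,R,\kappa,m_0$.

Let $\nu$ be the probability measure on $\mathbb D$ satisfying $\nu=s^{-1}\sum_a(\iota_a)_*\nu$. It exists because the $\iota_a$ are contractions. Define

$$V(z)=\int(\delta+|z-y|)^{-3/2}\,\nu(dy).$$

If $z=\iota_a(F(z))$, then $|F(z)-y|\ge A|z-\iota_a(y)|$. Equations (A.1) and (A.2) yield

$$\mathbb E\,V(\bar h')\le C_1A^{-3/2}\int(\delta+|z-\iota_a(y)|)^{-3/2}\,\nu(dy)\le\lambda_{\rm esc}V(z).$$

On attainable fields, $c\le V\le\delta^{-3/2}$. The probability of making only regular steps and remaining in $F^{-1}(\mathbb D)$ from time $t_1$ to time $t$ is thus at most $C\delta^{-3/2}\lambda_{\rm esc}^{t-t_1}$. Irregular steps contribute a negligible amount. ∎

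## Appendix B: Holomorphic sampling of the readout

We prove Lemma 5. Choose $b_0$ so that $\hat\rho(e^{i\Theta_i})$ continues holomorphically to $|\mathrm{Im}\,\Theta_i|<b_0$, with unit trace and trace norm at most $2$. Allow complex angles with $|\mathrm{Im}\,\varphi_j|\le1$. For a set of sites $S$, let

$$Z_S=\mathrm{Tr}\Big[\hat\varrho\prod_{j\in S}(1+\hat A_j)\Big].$$

Expand the product. The expectation of $\prod_{j\in S'}\hat A_j$ factorizes over the components of $S'$, where two sites are linked if their distance is at most $2R$. A component $U$ has weight

$$|z_U|\le\big(e\kappa\,2^{(2R+1)^d}\big)^{|U|}.$$

Thus $Z_S$ is the partition function of a polymer gas, in which linked polymers are incompatible.

We use the Kotecký–Preiss criterion [19]. Suppose that, for every $U$, the sum of $|z_{U'}|e^{\epsilon|U'|}$ over polymers $U'$ incompatible with $U$ is at most $\epsilon|U|$. Then $Z_S\ne0$, and the clusters in $\log Z_S$ that are incompatible with $U$ have total absolute weight at most $\epsilon|U|$.

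The number of polymers of size $n$ through a given site is at most $C^n$. Hence the criterion holds with $\epsilon=1/20$ once $\kappa\le\kappa_0(d,R)$. In particular, $|\log(Z_{S\cup\{j\}}/Z_S)|\le1/20$.

Order the sites. For real arguments, the conditional density of $\varphi_j$ given the earlier outcomes is

$$\frac1{2\pi}\frac{Z_{\{1,\dots,j\}}}{Z_{\{1,\dots,j-1\}}}=\frac{1+x_j\cos\varphi_j+y_j\sin\varphi_j}{2\pi}.$$

The coefficients $x_j,y_j$ are holomorphic in $\Theta$ and in the earlier angles. Throughout the complex domain, $|x_j|+|y_j|\le1/4$.

Following Rosenblatt's sequential sampling method [20], take independent uniform angles $\zeta_j$ and solve successively

$$\varphi_j+x_j\sin\varphi_j-y_j\cos\varphi_j=\zeta_j.$$

This is a contraction problem on $|\varphi_j-\zeta_j|\le1$. By induction, all solutions are holomorphic in $\Theta$ and satisfy $|\mathrm{Im}\,\varphi_j|\le1$. For real $\Theta$, they have the Born distribution.

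Define

$$h_\zeta^\pm(\Theta)=w_L*\frac{2e^{\pm i\varphi}}{\kappa m_0}.$$

Let $F_+(\theta)$ and $F_-(\theta)$ be the holomorphic continuations of $F(e^{i\theta})$ and its complex conjugate. Take $b\le b_0/8$. We show that

$$\sup_{\mathcal D}\|h_\zeta^\pm-w*F_\pm(\Theta)\|\le\epsilon \tag{B.1}$$

with probability at least $1-C(\epsilon)e^{-c(\epsilon)N}$, for each fixed $\epsilon>0$ and large $N$.

First let $\Theta$ be real, with $\|\eta\|\le3b$. These profiles are equicontinuous and $\mathcal V$ has finite range, so $\Psi_j(e^{i\Theta})-F_+(\Theta(j/L))\to0$ uniformly. Equation (10) then gives the supremum-norm version of Eq. (B.1) at each fixed profile and position.

The functions $h_\zeta^\pm$ are equicontinuous in position. By Cauchy's estimate, they are also uniformly Lipschitz in $\Theta$ in the supremum norm. A finite net, independent of $N$, therefore makes the bound uniform.

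For complex $\Theta\in\mathcal D$, consider the difference along $\mathrm{Re}\,\Theta+z\,\mathrm{Im}\,\Theta$, with $|z|<2$. It is holomorphic, uniformly bounded, and at most $\epsilon$ on the real diameter. The two-constants theorem bounds it by $C\epsilon^c$ at $z=i$. The common modulus of continuity $C\varpi^2$ converts this into smallness in $X$, and proves Eq. (B.1).

Let $\epsilon$ tend to zero slowly with $N$, and let $\Omega_N$ be the event (B.1). For small $b$, define

$$G_\zeta(\Theta)=f(\theta)+\frac1{2i}\Big[\log\frac{h_\zeta^+(\Theta)}{F_+(\theta)}-\log\frac{h_\zeta^-(\Theta)}{F_-(\theta)}\Big].$$

The logarithms are power series about $1$ in the algebra $X$. The same formula with $w*F_\pm(\Theta)$ defines the continuation of $G$. Differentiating it gives Eq. (12), since $F_+'/F_+-F_-'/F_-=2if'$. ∎

## Appendix C: Construction of the models

We prove Corollary 2.

*Mean-field map.* Take $s$ distinct real points $z_a$, symmetric about zero, with $|z_a|<1/8$. The function

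$$U(z)=\prod_a\frac{z-z_a}{|z-z_a|}$$

is odd. Near $z_a$, it differs from $(z-z_a)/|z-z_a|$ by a smooth phase. For $|z|\ge1/6$, it differs from $e^{if(\arg z)}$ by a smooth single-valued phase, because both functions have winding number $s$.

These phases can be chosen even under $z\to-z$. Join them with even cutoffs and remove the resulting phase from $U$. This gives an odd unimodular function $\tilde U$, equal to $(z-z_a)/|z-z_a|$ near $z_a$ and to $e^{if(\arg z)}$ for $|z|\ge1/4$. Set

$$F(z)=\min\{1,\ A\min_a|z-z_a|\}\;\tilde U(z).$$

For $A\ge A_0(f)$, this map is $A$-Lipschitz. It equals $A(z-z_a)$ on the disks $|z-z_a|\le1/A$ and has modulus one elsewhere. The threshold $A_0$ is uniform over the family in Eq. (7).

*Feedback rule.* Choose $m_0$ so small that $\chi^{-1}$ is analytic near the disk of radius $m_0$, with values of modulus at most $1/2$. Let $\hat\rho(z)$ be the pure lower-hemisphere state of transverse polarization $\chi^{-1}(m_0F(z))$. The mean-field map is then $F$.

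Assumptions (A1) and (A2) hold with $\iota_a(y)=z_a+y/A$. Moreover $\ell=C_0A$, where $C_0$ depends only on $\mathcal V$ and $m_0$. When $\tau$ is small, we can take $A=1/(5C_0\tau)$. Then (A3) holds and $\lambda_{\rm esc}\le Cs\tau^{3/2}$. It therefore suffices to have $\tau\to0$ with $\tau=O(\omega)$, which gives $\lambda_{\rm esc}<s\omega\le\lambda_*$.

*Kernels.* By dominated convergence, the rescaled kernel of $W^{(\alpha)}$ tends to $w_\alpha\propto|x|^{-\alpha}$ in $L^p$ for every $p<d/\alpha$.

For $n=1$ and small $\alpha$, we have the expansion

$$w_\alpha=1+\alpha\big(\overline{\log|x|}-\log|x|\big)+O(\alpha^2)\quad\text{in }L^2.$$

Thus $\tau$ and $\omega$ are both of order $\alpha$.

For general $\alpha\in(0,d)$, Young's inequality gives $L^2$ convergence of the $n$-fold kernel to $w_\alpha^{*n}$ once $n(d-\alpha)>d/2$. Put $\omega_\alpha=\max_{k\ne0}|\hat w_\alpha(k)|\in(0,1)$. Then $\omega=\omega_\alpha^n$, and Parseval's identity gives

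$$\tau^2\le\sum_{k\ne0}|\hat w_\alpha(k)|^{2n}\le C\omega_\alpha^{2n}.$$

Again $\tau\to0$ with $\tau=O(\omega)$.

*Stability.* A small change of the gates changes $F$ slightly in the supremum norm. It also changes $F$ slightly in the $C^1$ norm on $|z|\ge1/4$ and on the disks $|z-z_a|\le0.9/A$. The inverse branches on $\mathbb D$ therefore persist, while $A$, $\ell$ and $\min f'$ change slightly. All the strict inequalities used above remain true. ∎
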